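\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\zo}{\zeta^{[2]}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Long Dirichlet polynomials without Lindel\"of]{Quadratic twists of long Dirichlet polynomials without the Lindel\"of Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We average, over quadratic characters of conductor about $D$, a Dirichlet polynomial of length $D^\eta$ cut from an arbitrary product or ratio of $L$-functions. For $1\le\eta<8/5$ we obtain the 0- and 1-swap terms of the recipe with a power saving. For products, Conrey and Rodgers found these terms under the Lindel\"of Hypothesis, which we do not assume. We deduce the Katz--Sarnak conjecture for all $r$-level densities of this family with total Fourier support less than $8/5$; support beyond $1$ previously required the Generalized Riemann Hypothesis. The proofs use Heath-Brown's estimates for real characters and the recently established zero-free half-plane $\Re s>7/8$.
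\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

This paper concerns the averages
\begin{equation}\label{eq:intro}
\sum_{d\ge1}\mu^2(2d)\Psi(d/D)\sum_n W(n/N)\frac{\tau_{A,B}(n)\chi_{8d}(n)}{\sqrt n},\qquad N=D^\eta,
\end{equation}
in which $\tau_{A,B}$ is the coefficient sequence of a ratio of any number of shifted zeta functions. When $\eta<1$ only the squares $n$ contribute to the main term. When $\eta$ passes $1$, the recipe of \cite{CFKRS,CFZ} predicts new main terms, called 1-swaps. Theorem \ref{thm:main} proves this prediction, with a power saving, for
\[
1\le\eta<8/5 .
\]
Neither the Lindel\"of Hypothesis nor the Generalized Riemann Hypothesis (GRH) is assumed, and the range does not depend on the number of factors.

Since ratios are allowed, we can also treat zeros. Theorem \ref{thm:level} establishes the Katz--Sarnak conjecture for every $r$-level density of the functions $L(s,\chi_{8d})$, for total Fourier support less than $8/5$. Theorem \ref{thm:linear} goes further for the $r$th moment of a linear statistic. There the total support may approach $4r/(2r+3)$, which tends, as $r$ grows, to the value $2$ available under GRH.

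\subsection{Background}

Conrey and Rodgers \cite{CR} evaluated \eqref{eq:intro} for products of $L$-functions and $\eta<2$, assuming the Lindel\"of Hypothesis for quadratic characters. \v Cech \cite{Ce} gave a second proof, which is unconditional when there are at most four factors. The difficulty with many factors is easy to see. The Poisson formula of Soundararajan \cite{Sou} replaces the family by characters of conductor up to $N/D$. The principal one produces the 1-swap terms, and any other character whose sum fails to cancel would produce a term just as large.

The same division occurs for low-lying zeros. Rubinstein \cite{Ru} computed the $r$-level densities for total support less than $1$, the range in which only the diagonal contributes. Support up to $2$ was reached under GRH by \"Ozl\"uk and Snyder \cite{OS} for $r=1$ and by Gao \cite{Gao} in general. Entin, Roditty-Gershon and Rudnick \cite{ERR} matched Gao's formula with the prediction of Katz and Sarnak \cite{KS}.

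It has recently been proved that no Dirichlet $L$-function vanishes in $\Re s>7/8$ \cite{OAI}. We quote this theorem, at present a preprint, and all three of our theorems depend on it. Substituted for the Lindel\"of Hypothesis in the dual sum, it gives at best $\eta<8/7$. One gains more by counting the characters that have zeros far to the right, as Devin, Fiorilli and S\"odergren \cite{DFS} did for a family of newforms. In our family this meets an obstruction at $\eta=4/3$. A single character occurs at all the frequencies $kv^2$, and again in the tail of the squarefree sieve, and one bad character then costs $D^{1/2}N^{3/8}$. We show that these two contributions cancel, character by character, for every modulus and every value of the sieve variable. This step is modelled on the cancellation in Heath-Brown's proof of the quadratic large sieve \cite{HB}. What is left can be estimated with no loss from the repeated frequencies.

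We do not reach the range $8/5\le\eta<2$ of \cite{CR} for general coefficients, nor the 2-swap terms expected for $\eta>2$.

\section{Setup and results}

\subsection{Long Dirichlet polynomials}

For finite multisets $A,B$ of complex numbers, let
\[
Z_{A,B}(s)=\frac{\prod_{\alpha\in A}\zeta(s+\alpha)}{\prod_{\beta\in B}\zeta(s+\beta)}=\sum_{n\ge1}\frac{\tau_{A,B}(n)}{n^s}.
\]
A superscript $[2]$ indicates that the Euler factor at $2$ is omitted. We write $A_s=\{\alpha+s:\alpha\in A\}$ and $\breve F(s)=\int_0^\infty F(x)x^{s-1}dx$.

Fix a smooth function $\Psi$ supported in $[1,2]$ and a smooth compactly supported function $W$ on $[0,\infty)$. With $\chi_{8d}=(\frac{8d}{\cdot})$ and $\ell$ odd, put
\[
M(m)=\sum_{d\ge1}\mu^2(2d)\Psi(d/D)\chi_{8d}(m),\qquad
\mathcal S_{A,B}(D;\ell)=\sum_{n}W(n/N)\frac{\tau_{A,B}(n)}{\sqrt n}M(n\ell).
\]
Only odd $n$ contribute.

\subsection{The recipe}

Let $X(s)=\pi^{s-1/2}\Gamma(\frac{1-s}2)/\Gamma(\frac s2)$, so that $\zeta(s)=X(s)\zeta(1-s)$ and
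\[
L(\tfrac12+u,\chi_{8d})=(8d)^{-u}X(\tfrac12+u)L(\tfrac12-u,\chi_{8d}).
\]
For shifts with positive real parts, define
\[
\mathcal B(A,B;\ell)=\sum_{\substack{n\text{ odd}\\ n\ell=\square}}\frac{\tau_{A,B}(n)}{\sqrt n}\prod_{p\mid n\ell}\frac p{p+1}.
\]
Let $\mathbb E_p$ denote expectation over a variable $x$ which is $0$ with probability $1/(p+1)$ and otherwise $\pm1$ with equal probabilities. The Euler factor of $\mathcal B$ at $p>2$ is
\begin{equation}\label{eq:Bp}
\mathcal B_p(A,B;\ell)=\mathbb E_p\Big[x^{\nu_p(\ell)}\frac{\prod_{\beta\in B}(1-xp^{-1/2-\beta})}{\prod_{\alpha\in A}(1-xp^{-1/2-\alpha})}\Big],
\end{equation}
where $0^0=1$. Expanding to second order shows that $\mathcal B(A,B;\ell)$ is
\begin{equation}\label{eq:Bcont}
\frac{\prod_{i\le j}\zeta(1+\alpha_i+\alpha_j)\prod_{i<j}\zeta(1+\beta_i+\beta_j)}{\prod_{i,j}\zeta(1+\alpha_i+\beta_j)}
\end{equation}
times an Euler product that converges absolutely when all shifts have real part greater than $-1/4$. This continues $\mathcal B$ meromorphically. A 1-swap replaces one element $u$ of $A$ by $-u$, and we write $A^{(u)}$ for the resulting multiset.

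\subsection{Statement of results}

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be multisets of fixed size whose elements have real parts $\ll1/\log D$ and imaginary parts $\ll1$. Let $D\le N\le D^{8/5}$ and let $\ell\le D$ be odd. For every $\eps>0$,
\begin{multline*}
\mathcal S_{A,B}(D;\ell)=\frac4{\pi^2}\,\frac1{2\pi i}\int_{(1/10)}\breve W(s)N^s\Big\{\breve\Psi(1)D\,\mathcal B(A_s,B_s;\ell)\\
+\sum_{u\in A_s}\breve\Psi(1-u)D^{1-u}8^{-u}X(\tfrac12+u)\,\mathcal B(A_s^{(u)},B_s;\ell)\Big\}\,ds
+O\big(\ell^{1/2}D^{2/3+\eps}N^{5/24}\big).
\end{multline*}
If elements of $A$ coincide, the sum over $u$ is defined by continuity.
\end{theorem}

For $N=D^\eta$ with $\eta<8/5$, the error is $O(\ell^{1/2}D^{1-\delta})$ for some $\delta>0$. When $B$ is empty, the main term is that of \cite[Theorem 1]{CR}, with the sum over $d$ evaluated as in \cite[\S5.2]{CR}.

For the results on zeros, take $\Psi\ge0$ and not identically zero. Let $\mathbb E_D$ be the average over $d$ with weights $\mu^2(2d)\Psi(d/D)$, and put $L=\log D$. Write the nontrivial zeros of $L(s,\chi_{8d})$ as $\frac12+i\gamma_j$, where $j\in\mathbb Z\setminus\{0\}$ and $\gamma_{-j}=-\gamma_j$. The $\gamma_j$ need not be real. Our test functions $f$ have smooth compactly supported Fourier transforms $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, so they are entire.

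\begin{theorem}\label{thm:level}
Let $r\ge1$, and suppose that $\hat f\in C_c^\infty(\mathbb R^r)$ is supported in $\sum|\xi_j|<8/5$. Then
\[
\lim_{D\to\infty}\mathbb E_D\sum_{\substack{j_1,\dots,j_r\\ |j_i|\text{ distinct}}}f\Big(\frac{L\gamma_{j_1}}{2\pi},\dots,\frac{L\gamma_{j_r}}{2\pi}\Big)=\int_{\mathbb R^r}f(x)\det\big(\mathcal K(x_i,x_j)\big)_{i,j\le r}\,dx,
\]
where $\mathcal K(x,x')=\frac{\sin\pi(x-x')}{\pi(x-x')}-\frac{\sin\pi(x+x')}{\pi(x+x')}$.
\end{theorem}

Without the restriction on the indices, we may use the region
\[
\Omega_r=\Big\{\xi\in\mathbb R^r:\ \sum|\xi_j|<\tfrac85\quad\text{or}\quad\sum|\xi_j|+\tfrac32\max|\xi_j|<2\Big\}.
\]

\begin{theorem}\label{thm:linear}
If $\hat f\in C_c^\infty(\Omega_r)$, then
\[
\lim_{D\to\infty}\mathbb E_D\sum_{j_1,\dots,j_r}f\Big(\frac{L\gamma_{j_1}}{2\pi},\dots,\frac{L\gamma_{j_r}}{2\pi}\Big)=\lim_{g\to\infty}\int_{\USp(2g)}\sum_{\theta_1,\dots,\theta_r}f\Big(\frac{g\theta_1}\pi,\dots,\frac{g\theta_r}\pi\Big)dU,
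\]
where each $\theta_i$ runs over all real numbers for which $e^{i\theta_i}$ is an eigenvalue of $U$.
\end{theorem}

In particular, the $r$th moment of $\sum_jh(L\gamma_j/2\pi)$ has the predicted limit when $\hat h$ is smooth and supported in $|\xi|<4/(2r+3)$. The range known under GRH is $|\xi|<2/r$.

\section{Preliminaries}

From now on $\eps>0$ is small and fixed, $D$ is large, and $T=D^\eps$. We write $F\lesssim G$ for $F\ll D^{C\eps}G$, where $C$ depends at most on $|A|+|B|$. In this section and the next, the shifts need only have real parts at most $\eps/10$, and imaginary parts at most $T$, in absolute value.

Let $y=\infty$ or $2\le y\le D$. Put $\lambda(n)=\tau_{A,B}(n)$ if $n$ is odd and has no prime factor above $y$, and $\lambda(n)=0$ otherwise. Finite $y$ is needed only for Theorem \ref{thm:linear}.

\subsection{Zeros and large values}

We quote three results. The first is \cite[Theorem 1.1]{OAI}:
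\begin{equation}\label{eq:QRH}
L(s,\chi)\ne0\quad\text{for }\Re s>7/8\text{ and every Dirichlet character }\chi .
\end{equation}
Let $S(Q)$ be the set of real primitive characters of conductor at most $Q$, and let $N(\sigma,H,\chi)$ count the zeros of $L(s,\chi)$ with $\Re s\ge\sigma$ and $|\Im s|\le H$. Heath-Brown \cite[Corollary 2 and Theorem 3]{HB} proved
\begin{align}
\sum_{\chi\in S(Q)}\Big|\sum_{n\le x}a_n\chi(n)\Big|^2&\ll(Qx)^\eps(Q+x)\sum_{n_1n_2=\square}|a_{n_1}a_{n_2}|,\label{eq:LS}\\
\sum_{\chi\in S(Q)}N(\sigma,H,\chi)&\ll(QH)^\eps Q^{\frac{3(1-\sigma)}{2-\sigma}}H^{\frac{3-2\sigma}{2-\sigma}}\qquad(\tfrac12<\sigma\le1,\ H\ge2).\label{eq:ZD}
\end{align}

For a squarefree integer $k\ne1$ of either sign, let $\psi_k$ be the primitive character of $\mathbb Q(\sqrt k)$. Its conductor is at most $4|k|$, and $\psi_k(n)=(\frac kn)$ for odd $n$. Thus $\psi_{2d}=\chi_{8d}$ for odd squarefree $d$. Set
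\[
F_k(z)=\sum_n\frac{\lambda(n)\psi_k(n)}{n^z},\qquad
\Delta(K,\sigma)=\begin{cases}K^{3(1-\sigma)/(2-\sigma)}&\text{if }y=\infty,\\ (Ky^{2\sigma-1})^{2-2\sigma}&\text{if }y\le D.\end{cases}
\]

\begin{lemma}\label{lem:abscissa}
For each squarefree $k\ne1$ with $|k|\le D^{10}$ there is a number $\sigma_k\in[\frac12,\frac78]$ with the following properties.
\begin{enumerate}
\item[(i)] $F_k(z)$ is holomorphic and $\lesssim1$ for $\Re z\ge\sigma_k+\eps$, $|\Im z|\le T$.
\item[(ii)] $\#\{|k|\le K:\sigma_k\ge\sigma\}\lesssim\Delta(K,\sigma)$ for $1\le K\le D^{10}$ and $\frac12\le\sigma\le\frac78$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is trivial for $\sigma=\frac12$.

Suppose first that $y=\infty$. Let $\sigma_k$ be the least $\sigma\ge\frac12$ such that $L(z,\psi_k)\neq0$ for $\Re z>\sigma$, $|\Im z|\le3T$. Then $\sigma_k\le\frac78$ by \eqref{eq:QRH}, and \eqref{eq:ZD} gives (ii). The Borel--Carath\'eodory and three circles theorems, used as in \cite[Theorem 14.2]{Ti}, give $\log L(z,\psi_k)\ll(\log D)^{1-\delta}$ for $\Re z\ge\sigma_k+\eps/2$, $|\Im z|\le2T$, with $\delta=\delta(\eps)>0$. This proves (i).

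Now suppose that $y\le D$. Let $\sigma_k$ be the least $\sigma\ge\frac12$ such that
\begin{equation}\label{eq:primesum}
\Big|\sum_{2<p\le x}\psi_k(p)p^{-it}\Big|\le x^{\sigma+\eps/2}(\log D)^{1-\eps/2}\qquad(1\le x\le y,\ |t|\le2T).
\end{equation}
Partial summation bounds $\log F_k(z)$ by $O((\log D)^{1-\eps/2})$ in the region of (i).

By \eqref{eq:QRH} we have $L'/L(z,\psi_k)\ll\log(|k|(|z|+2))$ for $\Re z\ge\frac78+\frac\eps8$. Perron's formula therefore bounds the sum in \eqref{eq:primesum} by $O(x^{7/8+\eps/4}\log D)$. The sum is also at most $x$, so it is $O(x^{7/8+3\eps/8}(\log D)^{1-\eps})$. Hence $\sigma_k\le\frac78$.

It remains to prove (ii). If $\sigma_k\ge\sigma>\frac12$, then for some $x$ and $t$ the left side of \eqref{eq:primesum} exceeds $x^{\sigma+\eps/4}(\log D)^{1-\eps/2}$. At the cost of a factor $O(\log D)$, we may fix the power of two $P$ with $x\le P<2x$. Put $S_k(v)=\sum_{2<p\le P}\psi_k(p)p^{-iv}$. Fourier inversion of a trapezoid in $\log p$ writes the sum as
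\[
\int_{\mathbb R}\omega_x(v-t)S_k(v)\,dv,\qquad\omega_x(v)\ll\min(\log P,\ |v|^{-1},\ Pv^{-2}).
\]
By H\"older's inequality, its $2j$th power is in absolute value at most
\[
(C\log P)^{2j}\int\omega^*(v)|S_k(v)|^{2j}\,dv,
\]
where $\omega^*(v)=\sup_{x,t}|\omega_x(v-t)|$ has integral $O(T\log P)$.

There are at most $(2jP)^j$ tuples of $2j$ primes up to $P$ whose product is a square. So for $j\ge1$ with $P^j\le KP$, the bound \eqref{eq:LS} gives
\[
\sum_{|k|\le K}|S_k(v)|^{2j}\lesssim(K+P^j)(2jP)^j.
\]
The number of $k$ being counted is therefore
\[
\lesssim(K+P^j)P^{j(1-2\sigma)}\Big(\frac{C'j\log^2P}{P^{\eps/2}(\log D)^{2-\eps}}\Big)^j\lesssim(K+P^j)P^{j(1-2\sigma)},
\]
since $j\ll\log D$. The last bound holds trivially for $j=0$.

Choose $j$ with $P^j\le K<P^{j+1}$, and put $b=K/P^j$. The exponents $j$ and $j+1$ give the bounds $K^{2-2\sigma}b^{2\sigma-1}$ and $(KP/b)^{2-2\sigma}$. Their geometric mean with weights $2-2\sigma$ and $2\sigma-1$ is $(KP^{2\sigma-1})^{2-2\sigma}$. As $P<2y$, this proves (ii).
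\end{proof}

\subsection{Sieving for squarefrees and Poisson summation}

Assume that $D\le N\le D^2$, and put
\[
Z=\sqrt N,\qquad Y=(2D/Z)^{1/2}.
\]
For odd $m$, Soundararajan's formula \cite[Lemmas 2.3 and 2.6]{Sou} reads
\begin{equation}\label{eq:poisson}
\sum_{d'\text{ odd}}\Psi\Big(\frac{d'}D\Big)\chi_{8d'}(m)\sum_{\substack{c^2\mid d'\\c\le Y}}\mu(c)=\frac D{2m}\sum_{\substack{c\le Y\\(c,2m)=1}}\frac{\mu(c)}{c^2}\sum_{h\in\mathbb Z}(-1)^hG_h(m)\tilde\Psi\Big(\frac{hD}{2c^2m}\Big),
\end{equation}
where $\tilde\Psi(x)=\int\Psi(t)(\cos2\pi xt+\sin2\pi xt)\,dt$. The function $G_h(m)$ is multiplicative in $m$. With $\kappa=\nu_p(h)$, taken to be $\infty$ if $h=0$, it is given by
\begin{equation}\label{eq:G}
G_h(p^j)=\begin{cases}\phi(p^j)&\text{if $j\le\kappa$ is even,}\\ -p^\kappa&\text{if $j=\kappa+1$ is even,}\\ \big(\frac{hp^{-\kappa}}p\big)p^{\kappa+1/2}&\text{if $j=\kappa+1$ is odd,}\\0&\text{otherwise.}\end{cases}
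\end{equation}

We sort both sides of \eqref{eq:poisson} by squarefree parts. Below, $d$ is positive, odd and squarefree, and a nonzero $k$ is squarefree of either sign. Define
\begin{align*}
U_{d,c}(m)&=\chi_{8d}(m)\sum_{v\ge1,\ (v,2m)=1}\Psi(dc^2v^2/D),\\
V_{k,c}(m)&=\frac D{2c^2m}\sum_{v\ge1}(-1)^{kv}G_{kv^2}(m)\tilde\Psi\Big(\frac{kv^2D}{2c^2m}\Big),\\
V_{0,c}(m)&=\frac{D\breve\Psi(1)}{2c^2}\,\frac{\phi(m)}m\,1_{m=\square}.
\end{align*}

\begin{lemma}\label{lem:sieve}
For odd $m$,
\[
M(m)=\sum_{\substack{c\le Y\\(c,2m)=1}}\mu(c)\Big(V_{0,c}(m)+\sum_{k\neq 0}V_{k,c}(m)-\sum_{d\le Z}U_{d,c}(m)\Big).
\]
\end{lemma}

\begin{proof}
On the left of \eqref{eq:poisson} write $d'=de^2$, so that $c^2\mid d'$ means $c\mid e$. If $d>Z$ then $e\le Y$, and the sum over $c$ detects $e=1$. Since $Z\le D$, these terms add up to $M(m)$. The terms with $d\le Z$ give the sums $U_{d,c}$ on putting $e=cv$. On the right of \eqref{eq:poisson}, write each nonzero $h$ as $kv^2$.
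\end{proof}

\subsection{An outline of the proof}

The terms $V_{0,c}$ and $V_{1,c}$ will give the 0- and 1-swap terms. Each of the other terms involves a single nonprincipal character. In Section \ref{sec:off} we write these terms as Mellin integrals and find that the poles of $V_{2d,c}$ and $U_{d,c}$ cancel. We then sum over $n$, choosing the contours separately for each character by means of Lemma \ref{lem:abscissa}. Section \ref{sec:id} compares the term $k=1$ with the recipe, and Section \ref{sec:zeros} treats the zeros.

\section{Diagonal and off-diagonal terms}\label{sec:off}

\subsection{Cancellation of the poles}

For odd $m$, define a multiplicative function $g_{k,u}(m)$ by setting, for $j\geq 1$,
\begin{equation}\label{eq:g}
g_{k,u}(p^j)=\begin{cases}\big(\frac kp\big)(p^u-p^{-u})/\sqrt p&\text{if $j$ is odd,}\\1-p^{-1}&\text{if $j$ is even and $p\nmid k$,}\\1-p^{2u-1}&\text{if $j$ is even and $p\mid k$.}\end{cases}
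\end{equation}
Let $\zeta_k(s)$ be $\zeta(s)$ for even $k$ and $(2^{1-s}-1)\zeta(s)$ for odd $k$. Let
\[
\Gamma_\pm(u)=(2\pi)^{-u}\Gamma(u)\big(\cos\tfrac{\pi u}2\pm\sin\tfrac{\pi u}2\big).
\]

\begin{lemma}\label{lem:mellin}
With $\pm$ the sign of $k$, we have
\begin{align}
V_{k,c}(m)&=\frac D{2c^2}\,\frac1{2\pi i}\int_{(1)}\breve\Psi(1-u)\Gamma_\pm(u)\Big(\frac{2c^2}{|k|D}\Big)^u\zeta_k(2u)g_{k,u}(m)\,du,\label{eq:V}\\
U_{d,c}(m)&=\frac1{2\pi i}\int_{(1)}\breve\Psi(w)\Big(\frac D{dc^2}\Big)^w\zo(2w)\,\chi_{8d}(m)\prod_{p\mid m}(1-p^{-2w})\,dw.\label{eq:U}
\end{align}
Let $V^\flat_{k,c}$ and $U^\flat_{d,c}$ be the same integrals on any line with real part in $(0,\frac12)$. Then $V_{k,c}=V^\flat_{k,c}$ if $k$ is odd or negative, and
\[
V_{2d,c}(m)-U_{d,c}(m)=V^\flat_{2d,c}(m)-U^\flat_{d,c}(m).
\]
\end{lemma}

\begin{proof}
Formula \eqref{eq:U} is Mellin inversion. For $\Re u>0$, the Mellin transform of $x\mapsto\tilde\Psi(\pm x)$ is $\breve\Psi(1-u)\Gamma_\pm(u)$. So \eqref{eq:V} follows from the identity
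\[
m^{u-1}\sum_{v\ge1}(-1)^{kv}G_{kv^2}(m)v^{-2u}=\zeta_k(2u)g_{k,u}(m),
\]
which we now verify. Since $G_{kv^2}(p^j)$ depends on $v$ only through $b=\nu_p(v)$, the left side is $\zeta_k(2u)$ times the product over $p^j\,\|\,m$ of
\[
p^{j(u-1)}(1-p^{-2u})\sum_{b\ge0}G_{kp^{2b}}(p^j)p^{-2bu}.
\]
Apply \eqref{eq:G}. For odd $j$, a nonzero term requires $p\nmid k$ and $2b=j-1$, and it gives the first line of \eqref{eq:g}. For even $j$, the terms with $2b\ge j$ give $1-p^{-1}$. If $p\mid k$ there is one further term, $2b=j-2$, which adds $p^{-1}-p^{2u-1}$.

In moving the contours we can meet a pole only at $\frac12$. In \eqref{eq:V} there is none if $k$ is odd, since $\zeta_k$ is then entire. There is none if $k<0$, since $\Gamma_-(\frac12)=0$. For $k=2d$ we use $\Gamma_+(\frac12)=1$ and $g_{2d,1/2}(m)=\chi_{8d}(m)\phi(m)/m$. The pole then contributes
\[
\frac14\breve\Psi(\tfrac12)\Big(\frac D{dc^2}\Big)^{1/2}\chi_{8d}(m)\frac{\phi(m)}m
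\]
to $V_{2d,c}(m)$. Since $\zo(2w)$ has residue $\frac14$, the pole in \eqref{eq:U} contributes the same amount.
\end{proof}

\subsection{The principal frequencies}

For $i=0,1$ let
\[
M_i(m)=\sum_{(c,2m)=1}\mu(c)V_{i,c}(m),
\]
with no bound on $c$. As $\zo(2)=\pi^2/8$, we have
\begin{equation}\label{eq:M0}
M_0(m)=\frac4{\pi^2}\breve\Psi(1)D\,1_{m=\square}\prod_{p\mid m}\frac p{p+1}.
\end{equation}
The reflection and duplication formulas give $\Gamma_+(u)X(2u)=4^{-u}X(\frac12+u)$. Summing $V_{1,c}=V_{1,c}^\flat$ over $c$ and using $\zeta(2u)=X(2u)\zeta(1-2u)$, we find
\begin{equation}\label{eq:M1}
M_1(m)=\frac1{2\pi i}\int_{(\eps)}\breve\Psi(1-u)D^{1-u}8^{-u}X(\tfrac12+u)\frac{\zo(1-2u)}{\zo(2-2u)}\rho_u(m)\,du,
\end{equation}
where $\rho_u(m)=g_{1,u}(m)\prod_{p\mid m}(1-p^{2u-2})^{-1}$.

All three theorems rest on the following estimate.

\begin{prop}\label{prop:key}
Let $N\ge D$ and let $\ell\le D$ be odd. Then
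\[
\sum_nW(n/N)\frac{\lambda(n)}{\sqrt n}\big(M-M_0-M_1\big)(n\ell)
\]
is $\lesssim\ell^{1/2}D^{2/3}N^{5/24}$ if $y=\infty$ and $N\le D^{8/5}$. It is $\lesssim\ell^{1/2}D(Ny^{3/2}/D^2)^{1/8}$ if $Ny^{3/2}\le D^2$.
\end{prop}

\subsection{Proof of Proposition \ref{prop:key}}

In Steps 1--3 we prove the bound $\ell^{1/2}E$, where
\begin{equation}\label{eq:E}
E=\max_{\frac12\le\sigma\le\frac78}\ \max_{N/D\le K\le Z}E(K,\sigma),\qquad E(K,\sigma)=(D/K)^{1/2}N^{\sigma-1/2}\Delta(K,\sigma).
\end{equation}
In Step 4 we estimate $E$. For $(c,2\ell)=1$ and a function $h$ on the odd integers, write
\[
\langle h\rangle_c=\sum_{(n,c)=1}W(n/N)\frac{\lambda(n)}{\sqrt n}h(n\ell).
\]

\textbf{Step 1.} We begin with two tails. Here $m=n\ell\ll D^3$ and $c^2\le2D$, so the decay of $\tilde\Psi$ makes the terms $|k|>D^{10}$ of Lemma \ref{lem:sieve} negligible.

Next we bound the terms $c>Y$ of $M_0$ and $M_1$. Write $m=m_0m_1^2$ with $m_0$ squarefree. Taking $\Re u=\eps$ in $V^\flat_{1,c}$ gives
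\[
|V_{0,c}(m)|+|V_{1,c}(m)|\lesssim Dc^{2\eps-2}m_0^{-1/2}.
\]
The series $\sum_nn^{-1/2-\eps}(n\ell)_0^{-1/2}$ has Euler factors $1+O(p^{-1-\eps})$ for $p\nmid\ell$ and $O(1)$ for $p\mid\ell$, so it is $\lesssim1$. The terms $c>Y$ therefore contribute
\[
\lesssim D/Y\ll D^{1/2}N^{1/4}=E(Z,\tfrac12).
\]
By Lemmas \ref{lem:sieve} and \ref{lem:mellin}, it now suffices to show for each $c\le Y$ that
\begin{equation}\label{eq:goal}
\sum_{\substack{|k|\le2Z\\k\ne0,1}}|\langle V^\flat_{k,c}\rangle_c|+\sum_{2Z<|k|\le D^{10}}|\langle V_{k,c}\rangle_c|+\sum_{d\le Z}|\langle U^\flat_{d,c}\rangle_c|\lesssim\frac{\ell^{1/2}E}c .
\end{equation}

\textbf{Step 2.} We sum over $n$ for a fixed character. Put $z=1+s-u$ and $\vartheta=\max(0,\Re u-\frac12)$. For large $\Re s$, define $H$ by
\begin{equation}\label{eq:H}
\sum_{(n,c)=1}\frac{\lambda(n)g_{k,u}(n\ell)}{n^{1/2+s}}=F_k(z)H(s,u).
\end{equation}
We claim that the Euler product of $H$ converges absolutely, and that $H\lesssim\ell^\vartheta$, in the region
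\begin{equation}\label{eq:region}
\Re s\ge\eps/2,\qquad0\le\Re u\le1,\qquad\Re z\ge\tfrac12+\eps .
\end{equation}
At $p\nmid2ck\ell$ the local factor on the left of \eqref{eq:H} is
\[
1+\lambda(p)\psi_k(p)(p^{-z}-p^{-1-s-u})+O(p^{-1-2\Re s+\eps/5}),
\]
so that $H_p=1+O(p^{-1-\eps/3})$. At odd $p\mid ck\ell$ we use the bounds $|g_{k,u}(p^j)|\le2p^{j\vartheta}$ and $p^{\vartheta-1/2-\Re s}\le p^{-1/2}$. They give $H_p\ll p^{\vartheta\nu_p(\ell)}$, and the claim follows.

Now suppose that $1-\sigma_k-\eps/2\le\Re u\le1$ and $|\Im u|\le T/2$. Write $\langle g_{k,u}\rangle_c$ as the integral of \eqref{eq:H} against $\breve W(s)N^s/2\pi i$ on $\Re s=2$. Move the part $|\Im s|\le T/2$ to $\Re z=\sigma_k+\eps$. This stays within \eqref{eq:region}, and the rest of the contour is negligible by the decay of $\breve W$. Lemma \ref{lem:abscissa}(i) gives
\[
\langle g_{k,u}\rangle_c\lesssim\ell^\vartheta N^{\sigma_k-1+\Re u}.
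\]
In \eqref{eq:V}, the range $|\Im u|>T/2$ is negligible by the decay of $\breve\Psi$. Put $K_c=Nc^2/D$, so that $N/D\le K_c\le2Z$. Taking $\Re u$ equal to $1-\sigma_k-\eps/2$, to $\frac12-\eps/2$ and to $1$, we obtain
\begin{align}
\langle V^\flat_{k,c}\rangle_c&\lesssim\frac D{c^2}N^{\sigma_k-1}\min\Big\{\Big(\frac{K_c}{|k|}\Big)^{1-\sigma_k},\Big(\frac{K_c}{|k|}\Big)^{1/2}\Big\},\label{eq:b1}\\
\langle V_{k,c}\rangle_c&\lesssim\ell^{1/2}\frac D{c^2}N^{\sigma_k-1}\frac{K_c}{|k|}.\label{eq:b2}
\end{align}

For $U^\flat_{d,c}$ take $k=2d$, $\Re w=(1-\sigma_k)/2$ and $z=\frac12+s$. The corresponding Dirichlet series has local factors
\[
1+\lambda(p)\psi_k(p)p^{-z}(1-p^{-2w})+O(p^{-2\Re z+\eps/5})\qquad(p\nmid2c\ell),
\]
and bounded local factors at $p\mid c\ell$. If $\Re z\ge\sigma_k+\eps$, then $\Re(z+2w)\ge1+\eps$. So in this half-plane the series is $F_k(z)$ times a holomorphic function that is $\lesssim1$. The same contour shift gives
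\begin{equation}\label{eq:b3}
\langle U^\flat_{d,c}\rangle_c\lesssim\Big(\frac D{dc^2}\Big)^{(1-\sigma_{2d})/2}N^{\sigma_{2d}-1/2}.
\end{equation}

\textbf{Step 3.} We sum over the characters. Divide them into $O(\log D)$ classes, in each of which $|k|\asymp K$ and $\sigma\le\sigma_k<\sigma+\eps$. By Lemma \ref{lem:abscissa}(ii), a class has $\lesssim\Delta(K,\sigma)$ members. We shall use the fact that the exponent of $K$ in $\Delta(K,\sigma)$ lies between $1-\sigma$ and $1$, and the identity
\[
\frac D{c^2}N^{\sigma-1}\Big(\frac{K_c}K\Big)^{1/2}\Delta(K,\sigma)=\frac{E(K,\sigma)}c.
\]

If $K_c\le K\le2Z$, the second bound in \eqref{eq:b1} shows that the class contributes $\lesssim E(K,\sigma)/c$.

If $K\le K_c$, we use the first bound in \eqref{eq:b1}. Since $K^{\sigma-1}\Delta(K,\sigma)$ is nondecreasing in $K$, the class contributes $\lesssim E(K_c,\sigma)/c$.

If $K>2Z$, we use \eqref{eq:b2}. Since $\Delta(K,\sigma)/K$ is nonincreasing and $K_c\le2Z$, the class contributes $\lesssim\ell^{1/2}E(Z,\sigma)/c$.

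Finally, the total of \eqref{eq:b3} over a class is largest when $K\asymp Z$. As $D/(Zc^2)\ge\frac12$, it is
\[
\lesssim\Big(\frac D{Zc^2}\Big)^{1/2}N^{\sigma-1/2}\Delta(Z,\sigma)=\frac{E(Z,\sigma)}c .
\]
Doubling $K$ changes $E(K,\sigma)$ by a bounded factor, so \eqref{eq:goal} follows.

\textbf{Step 4.} Let $y=\infty$ and $N\le D^{8/5}$. For $\sigma\le\frac45$ the maximum over $K$ in \eqref{eq:E} is at $K=Z$. With $t=2-\sigma$ we have
\[
E(Z,\sigma)=D^{1/2}N^{\frac{11}4-t-\frac3{2t}}\le D^{1/2}N^{\frac{11}4-\sqrt6}\le D^{1/2}N^{5/16}\le D^{2/3}N^{5/24}.
\]
For $\sigma\ge\frac45$ the maximum is at $K=N/D\le N^{3/8}$, where
\[
E(N/D,\sigma)=DN^{\sigma-1}(N/D)^{3(1-\sigma)/(2-\sigma)}.
\]
For $\sigma\le\frac78$, the derivative of the logarithm of this expression is
\[
\log N-\frac{3\log(N/D)}{(2-\sigma)^2}\ge\frac19\log N.
\]
So the largest value occurs at $\sigma=\frac78$, and it is $D^{2/3}N^{5/24}$.

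Now let $Ny^{3/2}\le D^2$. For $\sigma\le\frac34$ the maximum is at $K=Z$ and is at most $D(Ny/D^2)^{1/4}$. For $\frac34\le\sigma\le\frac78$ it is at $K=N/D$ and equals $D(Ny^{4\sigma-2}/D^2)^{1-\sigma}$. Both are at most $D(Ny^{3/2}/D^2)^{1/8}$. \qed

\begin{remark}
The method does not depend on the particular value $7/8$. If \eqref{eq:QRH} is replaced by a half-plane $\Re s>\Theta$ with $5/6\le\Theta<1$, Step 4 gives a power saving for $y=\infty$ and $\eta<3/(1+\Theta)$. Thus any fixed half-plane reaches $\eta=3/2$, and the refinement of \eqref{eq:QRH} in \cite{Liu} goes slightly past $8/5$.
\end{remark}

\section{Identities}\label{sec:id}

In this section $y=\infty$ and the shifts are as in Theorem \ref{thm:main}. For the moment we assume that the elements of $A$ are distinct. Write
\begin{equation}\label{eq:R}
R(s,u)=\sum_n\frac{\lambda(n)\rho_u(n\ell)}{n^{1/2+s}}=Z^{[2]}_{A,B}(1+s-u)H_1(s,u).
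\end{equation}
The function $\rho_u$ differs from $g_{1,u}$ by factors $1+O(p^{-3/2})$ when $\Re u\le\frac14$. So the calculation in Step 2 shows that $H_1$ is an absolutely convergent Euler product, of size $\lesssim1$, in the part of \eqref{eq:region} with $\Re u\le\frac14$.

\subsection{A comparison of Euler products}

\begin{lemma}\label{lem:match}
Let $\alpha\in A$, $A'=A\setminus\{\alpha\}$, $2\eps\le\Re s\le\frac1{10}$ and $u=s+\alpha$. Then
\[
\frac{\zo(1-2u)}{\zo(2-2u)}Z^{[2]}_{A',B}(1-\alpha)H_1(s,u)=\frac{\mathcal B(A_s^{(u)},B_s;\ell)}{\zo(2)}.
\]
\end{lemma}

\begin{proof}
For the multisets $A_s^{(u)}$ and $B_s$, the factors of \eqref{eq:Bcont} that involve $-u$ multiply to $\zeta(1-2u)Z_{A',B}(1-\alpha)$. The other factors have arguments with real part greater than $1$. After division by $\zo(1-2u)Z^{[2]}_{A',B}(1-\alpha)$, both sides of the lemma are therefore absolutely convergent Euler products. With $R_p$ the local factor of $R(s,u)$, we must show that
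\begin{equation}\label{eq:local}
(1-p^{-1})(1-p^{2u-2})R_p=(1-p^{-2})(1-p^{2u-1})\mathcal B_p(A_s^{(u)},B_s;\ell).
\end{equation}

We claim that for every $i\ge0$,
\begin{equation}\label{eq:moment}
(1-p^{2u-2})\rho_u(p^i)=(1+p^{-1})(1-p^{2u-1})\,\mathbb E_p\Big[x^i\,\frac{1-xp^{-1/2-u}}{1-xp^{-1/2+u}}\Big].
\end{equation}
Indeed, for $x=\pm1$,
\[
(1-p^{2u-1})\frac{1-xp^{-1/2-u}}{1-xp^{-1/2+u}}=1-\frac1p+x\,\frac{p^u-p^{-u}}{\sqrt p}.
\]
So the right side of \eqref{eq:moment} is $(p^u-p^{-u})/\sqrt p$ for odd $i$, and $1-p^{-1}$ for even $i>0$. For $i=0$ it is $1-p^{-1}+p^{-1}(1-p^{2u-1})=1-p^{2u-2}$. In each case this is the left side.

Now take $i=j+\nu_p(\ell)$ in \eqref{eq:moment}, multiply by $(1-p^{-1})\tau_{A_s,B_s}(p^j)p^{-j/2}$, and sum over $j\ge0$. The quotient inside the expectation changes the shift $u$ in \eqref{eq:Bp} into $-u$, and we obtain \eqref{eq:local}.
\end{proof}

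\subsection{Completing the proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:key} we may replace $M$ by $M_0+M_1$ in $\mathcal S_{A,B}(D;\ell)$. By \eqref{eq:M0} and Mellin inversion, $M_0$ gives exactly the first term of the theorem. By \eqref{eq:M1}, $M_1$ gives
\[
\frac1{(2\pi i)^2}\int_{(2\eps)}\breve W(s)N^s\int_{(\eps)}\breve\Psi(1-u)D^{1-u}8^{-u}X(\tfrac12+u)\frac{\zo(1-2u)}{\zo(2-2u)}R(s,u)\,du\,ds .
\]

Move the inner integral to $\Re u=\frac18$. By \eqref{eq:QRH} and the argument of \cite[Theorem 14.2]{Ti}, $1/\zeta(z)$ is holomorphic and polynomially bounded for $\Re z\ge\frac78+\eps$. Hence the new integral is $\lesssim D^{7/8}\le D^{2/3}N^{5/24}$, and the only poles crossed are at $u=s+\alpha$ for $\alpha\in A$.

At such a pole $\zo(1+s+\alpha-u)$ has residue $-\frac12$, and the contour moves to the right. By Lemma \ref{lem:match}, the pole contributes the summand with $u=s+\alpha$ in the theorem, with the constant $1/(2\zo(2))=4/\pi^2$. These summands are holomorphic for $2\eps\le\Re s\le\frac1{10}$, so we may move $s$ to the line $\Re s=\frac1{10}$.

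The sum of the residues is an integral over a contour enclosing all the points $s+\alpha$. It is therefore holomorphic in the shifts. Our error terms are uniform in the shifts, so the case of coincident shifts follows by continuity. Renaming $\eps$ completes the proof. \qed

\section{Low-lying zeros}\label{sec:zeros}

\subsection{Sums over primes}

For a nonempty finite set $S$ and numbers $\xi_S=(\xi_j)_{j\in S}$, let
\[
\kappa(\xi_S)=-\frac12\sum_{I\subset S}(-1)^{|I|}\,1\Big[\sum_{j\in S}\xi_j-2\sum_{j\in I}\xi_j>1\Big].
\]
For empty $S$ let $\kappa=1$. Define
\[
I_r(\varphi)=\sum_{S,Q,\mathcal P}2^{-|Q|}\int_{[0,\infty)^r}\varphi(\xi)\kappa(\xi_S)\prod_{\{i,j\}\in\mathcal P}\xi_i\,\delta(\xi_i-\xi_j)\,d\xi .
\]
The sum is over all divisions of $\{1,\dots,r\}$ into a set $S$, a set $Q$ and a collection $\mathcal P$ of unordered pairs, any of which may be empty. This is the shape of the formula that Gao \cite{Gao} found under GRH.

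\begin{lemma}\label{lem:primes}
Let $\Psi$ be any smooth function supported in $[1,2]$, and let $\varphi\in C_c^\infty(\Omega_r)$. As $D\to\infty$,
\[
\frac1{DL^r}\sum_{n_1,\dots,n_r}\varphi\Big(\frac{\log n_1}L,\dots,\frac{\log n_r}L\Big)M(n_1\cdots n_r)\prod_j\frac{\Lambda(n_j)}{\sqrt{n_j}}\longrightarrow\frac4{\pi^2}\breve\Psi(1)I_r(\varphi).
\]
The left side is $O(1)$ uniformly for $\varphi$ in a bounded subset of $C_c^\infty(\Omega_r)$.
\end{lemma}

\begin{proof}
We first replace $M$ by $M_0+M_1$. By a partition of unity we may assume that $\sum|\xi_j|\le\eta$ and $\max|\xi_j|\le\omega$ on the support of $\varphi$, where $\eta\ge1$, $\omega>0$, and either $\eta<\frac85$ or $\eta+\frac32\omega<2$. Take $y=\infty$ in the first case and $y=D^\omega$ in the second. Take $\ell=1$, $N=D^\eta$, and $W=1$ on $[0,1]$. If $\eps$ is small enough, the bound of Proposition \ref{prop:key} is $O(D^{1-\delta})$ for some $\delta>0$.

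Let $|A|=|B|=r$, with each $\alpha_j$ purely imaginary and $|\alpha_j|\le T/2$. We have
\[
\frac{\partial^r\tau_{A,B}(n)}{\partial\beta_1\cdots\partial\beta_r}\Big|_{\beta_j=\alpha_j}=\sum_{n_1\cdots n_r=n}\prod_j\Lambda(n_j)n_j^{-\alpha_j}.
\]
By Cauchy's formula on circles of radius $\eps/10$, the bound $O(D^{1-\delta})$ also holds for these coefficients, restricted to odd $n$ with no prime factor above $y$. Put $\alpha_j=-2\pi ix_j/L$ and integrate against $\hat\varphi(x)$. The range $|x|>T^{1/2}$ is negligible by the decay of $\hat\varphi$. On the support of $\varphi$, neither $W$ nor the restriction on the size of prime factors has any effect. So we may replace $M$ by $M_0+M_1$, with all $n_j$ odd.

Let $m=n_1\cdots n_r$, which has at most $r$ prime factors, and let $m_0$ be its squarefree part. By \eqref{eq:g},
\[
\rho_u(m)=\frac{b_u(m)}{\sqrt{m_0}}\sum_{e\mid m_0}\mu(e)\Big(\frac{m_0}{e^2}\Big)^u,
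\]
where $b_u(m)=\prod_{p\mid m}(1+O(1/p))$ is holomorphic for $|\Re u|\le\frac14$. Put $x_e=m_0/(e^2D)$. In \eqref{eq:M1}, move the term $e$ to $\Re u=-\frac14$ if $x_e>1$, and to $\Re u=\frac14$ otherwise. In the first case we cross the pole of $\zo(1-2u)$ at $u=0$, which has residue $-\frac14$. Together with \eqref{eq:M0}, this gives
\begin{multline}\label{eq:kernel}
(M_0+M_1)(m)=\frac D{\sqrt{m_0}}\Big\{\frac4{\pi^2}\breve\Psi(1)\,\kappa\Big(\Big(\frac{\log p}L\Big)_{p\mid m_0}\Big)\\
+O\Big(\sum_{p\mid m}\frac1p+\sum_{e\mid m_0}\min(x_e,x_e^{-1})^{1/4}\Big)\Big\}.
\end{multline}

Group the prime powers $n_j$ by their underlying prime. Suppose that $p^\nu\,\|\,m$ and that $p$ divides $b$ of the $n_j$. Including the factor $m_0^{-1/2}$, this prime carries the weight $(\log p)^bp^{-\lceil\nu/2\rceil}$. Summed over $p\le D^2$, the weight is $O(L^b)$ for $\nu\le2$, while its sum over all $p$ and all $\nu\ge3$ is $O(1)$. This proves the uniform bound, and shows that terms with some $\nu\ge3$ contribute $O(1/L)$.

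The error terms in \eqref{eq:kernel} also contribute $O(1/L)$. For the first, this is because $\sum_p(\log p)^b/p^2$ converges. The second is $D^{-1/4}$ if $m_0=1$. Otherwise we sum first over one prime factor of $m_0$, using the bound
\[
\sum_p\frac{\log p}p\min(p/t,t/p)^{1/4}\ll1,
\]
which holds uniformly for $t>0$.

Three kinds of group remain: a single $n_j=p$, a single $n_j=p^2$, and a pair $n_i=n_j=p$. These make up $S$, $Q$ and $\mathcal P$ respectively. The condition that different groups have different primes can be dropped at a cost of $O(1/L)$. Mertens' formula $\sum_{p\le t}(\log p)/p=\log t+O(1)$ now gives the integral $I_r(\varphi)$.
\end{proof}

\subsection{The random matrix side}

Entin and Pirani \cite[Theorem 1]{EP} proved the following formula, which we state with its Gaussian factor expanded into pairings. For positive integers with $k_1+\dots+k_r\le4g+1$,
\[
\int_{\USp(2g)}\prod_{j}(-\tr U^{k_j})\,dU=\sum_{S,Q,\mathcal P}\kappa_g(k_S)\prod_{j\in Q}1_{2\mid k_j}\prod_{\{i,j\}\in\mathcal P}k_i1_{k_i=k_j}.
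\]
Here $\kappa_g=1$ if $S$ is empty, $\kappa_g=0$ if $\sum_{j\in S}k_j$ is odd, and otherwise
\[
\kappa_g(k_S)=-\sum_{I\subset S}(-1)^{|I|}\,1\Big[\sum_{j\in S}k_j-2\sum_{j\in I}k_j\ge2g+2\Big].
\]
Since $\sum|\xi_j|<2$ on $\Omega_r$, the formula applies to every term of the Riemann sum below. Each parity condition produces a factor $\frac12$ in the limit. Hence, for $\varphi\in C_c^\infty(\Omega_r)$,
\begin{equation}\label{eq:rmt}
\lim_{g\to\infty}\frac1{(2g)^r}\sum_{k_1,\dots,k_r\ge1}\varphi\Big(\frac{k_1}{2g},\dots,\frac{k_r}{2g}\Big)\int_{\USp(2g)}\prod_j(-\tr U^{k_j})\,dU=I_r(\varphi).
\end{equation}

\subsection{Completing the proofs of Theorems \ref{thm:level} and \ref{thm:linear}}

The zeros and the eigenangles are symmetric about $0$, so we may take $f$ to be even in each variable. For even $h$ with $\hat h\in C_c^\infty(\mathbb R)$, the explicit formula states that
\begin{multline*}
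\sum_jh\Big(\frac{L\gamma_j}{2\pi}\Big)=\frac1L\int_{\mathbb R}h(x)\Big(\log\frac{8d}\pi+\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{\pi ix}L\Big)\Big)dx\\
-\frac2L\sum_n\frac{\Lambda(n)\chi_{8d}(n)}{\sqrt n}\hat h\Big(\frac{\log n}L\Big).
\end{multline*}
Applying it in each variable turns the sum over zeros in Theorem \ref{thm:linear} into
\[
\sum_{J\subset\{1,\dots,r\}}\Big(-\frac2L\Big)^{|J|}\sum_{(n_j)_{j\in J}}\varphi_{J,d}\Big(\Big(\frac{\log n_j}L\Big)_{j\in J}\Big)\prod_{j\in J}\frac{\Lambda(n_j)\chi_{8d}(n_j)}{\sqrt{n_j}}.
\]
Let $\varphi_J$ be $\hat f$ with the variables outside $J$ set to zero. Then $\varphi_{J,d}-\varphi_J$ is $L^{-1}$ times a polynomial in $\log(d/D)$. Its coefficients have bounded derivatives of each order, and they are supported in the projection of the support of $\hat f$, which is a compact subset of $\Omega_{|J|}$.

We absorb the powers of $\log(d/D)$ into $\Psi$ and apply Lemma \ref{lem:primes}. The total weight of the family is $M(1)\sim\frac4{\pi^2}\breve\Psi(1)D$. So the left side of Theorem \ref{thm:linear} equals
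\[
\sum_J(-2)^{|J|}I_{|J|}(\varphi_J),
\]
where the term with $J$ empty is $\hat f(0)$.

For matrices, Poisson summation gives
\[
\sum_\theta h\Big(\frac{g\theta}\pi\Big)=\hat h(0)-\frac2{2g}\sum_{k\ge1}\hat h\Big(\frac k{2g}\Big)(-\tr U^k).
\]
Applying this in each variable and using \eqref{eq:rmt}, we find the same limit. This proves Theorem \ref{thm:linear}.

For Theorem \ref{thm:level}, inclusion--exclusion expresses the sum over distinct $|j_i|$ as a linear combination of unrestricted sums, in which $f$ is restricted to the diagonals given by set partitions of $\{1,\dots,r\}$. The coefficients are the same for zeros and for eigenangles. Restriction to a diagonal adds the Fourier variables within each block, and so preserves the condition $\sum|\xi_j|<\frac85$. By Theorem \ref{thm:linear}, the limit in Theorem \ref{thm:level} therefore exists and equals the limiting $r$-level density of $\USp(2g)$. That limit is the stated integral \cite{KS}. \qed

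\end{document}
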